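\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Sharp bounds for braces and pre-Lie rings\\ beyond Lazard's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $A$ be a brace of $p$-power cardinality. Smoktunowicz showed that $A/\ann(p^{2k})$ can be computed from the brace $p^kA$ if the maps $b\mapsto a*b$ are nilpotent of index less than $\frac{p-1}4$ on $A/pA$ and on $\ann(p)$. We show that the exact range is index at most $\frac{p-1}2$. For additive rank up to $p-2$ one obtains $A/\ann(p^{2k+1})$, which is again optimal, and for rank $p-1$ there is no result of this kind. For $p\geq5$ we also show that the group of flows is an isomorphism of categories between pre-Lie rings and braces of joint index at most $\frac{p-1}3$. No factor brace is taken, the exponent and nilpotency class are arbitrary, and the bound $\frac{p-1}3$ is best possible.
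\end{abstract}

\section{Introduction}

Braces arose in Rump's work \cite{rump} on involutive set-theoretic solutions of the Yang--Baxter equation. In \cite{Rump} he proposed studying them by means of pre-Lie rings. The brace attached to a pre-Lie ring is the group of flows of Agrachev and Gamkrelidze \cite{AG}. For braces of cardinality $p^n$ with $n<p-1$ this approach was developed in \cite{passage,SS,back}. Trappeniers \cite{T} then obtained a full correspondence for left nilpotency class less than $p$.

Smoktunowicz \cite{S1,S2} initiated the study of the case in which the class is arbitrary, and nilpotency is restricted only on $A/pA$ and on $\ann(p)$. Here $\ann(p^i)=\{a\in A:p^ia=0\}$. We express her hypotheses by two numbers.

\begin{definition}
Let $A$ be a finite abelian $p$-group and let $c\geq1$ be an integer. A set $S\subseteq\End(A)$ has {\em index at most $c$} if every product of $c$ elements of $S$ maps $A$ into $pA$ and maps $\ann(p)$ to $0$.

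If $A$ is a brace, put $N_a(b)=a*b$. Let $e(A)$ be the least $c$ such that each single map $N_a$ has index at most $c$. Let the {\em joint index} $c(A)$ be the least $c$ such that the set $\{N_a:a\in A\}$ has index at most $c$. For a left nilpotent pre-Lie ring $P$, define $c(P)$ in the same way from the maps $L_a(b)=a\cdot b$.
\end{definition}

If the additive group has rank $r\geq1$, then $e(A)\leq c(A)\leq r$, because the $p$-group $(A,\circ)$ acts unitriangularly on the $r$-dimensional spaces $A/pA$ and $\ann(p)$. Similarly $c(P)\leq r$. A map which kills $\ann(p)$ sends $\ann(p^i)$ into $\ann(p^{i-1})$, so Property 1 of \cite{S2} says exactly that $e(A)\leq\frac{p-1}4$.

Under this assumption, the main theorem of \cite{S2} computes $A/\ann(p^{2k})$ from $p^kA$. Our first two results extend that theorem and determine how far it can be extended.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $A$ be a brace of $p$-power cardinality, and let $k\geq1$.
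\begin{enumerate}
\item If $e(A)\leq\frac{p-1}2$, then the factor brace $A/\ann(p^{2k})$ is given in terms of the brace $p^kA$ by formula \eqref{formula} below, which depends only on the additive group of $A$.
\item If $c(A)\leq p-2$, then the same formula gives the factor brace $A/\ann(p^{2k+1})$.
\end{enumerate}
\end{theorem}

Call two braces {\em $k$-twins} if they have the same additive group $A$ and the same multiplication on $p^kA$.

\begin{theorem}\label{sharp}
Let $p$ be an odd prime and let $k\geq1$.
\begin{enumerate}
\item There are $k$-twins of rank $1$ whose factor braces by $\ann(p^{2k-1})$ are not isomorphic.
\item For $p\geq5$ there are $k$-twins of rank $\frac{p+1}2$ whose factor braces by $\ann(p^{2k})$ are different. There are also $k$-twins of joint index at most $\frac{p+1}2$ whose factor braces by $\ann(p^{2k})$ are not isomorphic.
\item For every $m\geq1$ there are $k$-twins of rank $p-1$ whose factor braces by $\ann(p^m)$ are not isomorphic.
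\end{enumerate}
\end{theorem}

So for braces of rank at most $r$, and likewise for braces of joint index at most $r$, the least $m$ such that $p^kA$ determines $A/\ann(p^m)$ is
\[
2k\ \text{ if } r\leq\tfrac{p-1}2,\qquad 2k+1\ \text{ if } \tfrac{p+1}2\leq r\leq p-2,
\]
and there is no such $m$ if $r\geq p-1$.

The second part of \cite{S2} concerns pre-Lie rings. Its hypotheses imply $c(A)\leq\frac{p-1}4$, and its conclusion is that $A/\ann(p^{4k})$ is a modified group of flows whenever $p^{k(p-1)}A=0$. In \cite{S1} the same factor brace is computed from a pre-Lie ring when $e(A)\leq\frac{p-1}4$. In both results the power of $p$ which is lost grows with the exponent of $A$. We show that in a larger range nothing is lost, and that at most $p^3$ is lost up to joint index $p-2$.

\begin{theorem}\label{flows}
Let $p\geq5$ be a prime. All braces and pre-Lie rings below have $p$-power cardinality.
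\begin{enumerate}
\item The group of flows is a bijection from the pre-Lie rings with $c(P)\leq\frac{p-1}3$ onto the braces with $c(A)\leq\frac{p-1}3$. It preserves the additive group. An additive map between two such pre-Lie rings is a homomorphism if and only if it is a homomorphism of the corresponding braces.
\item If $c(A)\leq\frac{p-1}2$, then $A/\ann(p)$ is the group of flows of a left nilpotent pre-Lie ring.
\item If $e(A)\leq\frac{p-1}2$, then the same is true of $A/\ann(p^2)$. If $c(A)\leq p-2$, then $A/\ann(p^3)$ is obtained by the group of flows construction from a left nilpotent pre-Lie ring with additive group $A/\ann(p^2)$.
\item There is a brace of joint index $\lceil p/3\rceil$ and rank $\lceil p/3\rceil+1$ which is not the group of flows of a pre-Lie ring.
\end{enumerate}
\end{theorem}

In particular, on an abelian $p$-group of rank at most $\frac{p-1}3$, braces correspond bijectively to left nilpotent pre-Lie rings. Part (4) shows that the bound in (1) cannot be raised, and that the factor brace in (2) cannot be replaced by $A$.

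Several ideas are taken from earlier work. Taking logarithms of the affine maps of a brace is the method of \cite{Rump,Ba,T}. Division by $p$ through a pullback comes from \cite{SS,S1,S2}. The orders of elements in braces of rank at most $p-2$ were found by Bachiller \cite{Ba}, and braces of rank $p-1$ built from $p$-th roots of unity appear in \cite{CD}. We also use the potent filtrations of \cite{FGJ,GS}. Our method is to lift the affine maps of $A$ to a $\Z_p$-lattice, where the exponential and logarithm are ordinary convergent series, and to measure how much the result depends on the lift.

Section \ref{background} fixes notation and Section \ref{construction} defines the group of flows. Theorem \ref{main} is proved in Section \ref{proofmain}, and parts (1)--(3) of Theorem \ref{flows} in Section \ref{proofflows}. Section \ref{examples} contains the examples and the questions which we leave open.

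\section{Background information}\label{background}

Throughout, $p$ is odd, $A$ is a finite abelian $p$-group, and $A_j=A/\ann(p^j)$. Multiplication by $p^j$ identifies $A_j$ with $p^jA$, so the index of a set of endomorphisms does not increase on passing to $p^jA$ or to $A_j$.

\subsection{Braces and pre-Lie rings}

A brace structure on $A$ is a group law $\circ$ such that $a\circ(b+b')+a=a\circ b+a\circ b'$. We write $a*b=a\circ b-a-b$ and $\lambda_a=1+N_a$. An additive subgroup $J$ is an ideal if it contains $A*J$ and $J*A$. The left series $A^1=A$, $A^{j+1}=A*A^j$ reaches $0$ by \cite{rump}. A pre-Lie structure on $A$ is a biadditive product with $[L_a,L_b]=L_{a\cdot b-b\cdot a}$.

Let $\aff(A)=\End(A)\times A$ be the ring with product $(L,a)(L',a')=(LL',La')$. We call $L$ the {\em linear part} and $a$ the {\em vector part}, both of $x=(L,a)$ and of $1+x$. The index of a set of such elements means the index of the set of linear parts. A set is {\em regular} if each element of $A$ is the vector part of exactly one of its members.

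The following standard descriptions are immediate from the definitions.
\begin{itemize}
\item Braces on $A$ correspond to regular subgroups of $1+\aff(A)$, by $G=\{g_a:a\in A\}$ with $g_a=1+(N_a,a)$. Here $g_ag_b=g_{a\circ b}$.
\item Pre-Lie rings on $A$ correspond to regular Lie subrings of $\aff(A)$, by $\fL=\{(L_a,a):a\in A\}$.
\end{itemize}
A subgroup or Lie subring of cardinality $|A|$ is regular as soon as only its neutral element has vector part $0$.

An additive map $\theta:A\to A'$ {\em intertwines} $(L,a)$ with $(L',a')$ if $\theta L=L'\theta$ and $\theta a=a'$. It is a homomorphism of braces, or of pre-Lie rings, exactly when it intertwines every member of the first regular set with some member of the second.

\subsection{Potent filtrations}

Subgroups of a pro-$p$ group $\cG$ are taken to be closed. We write $Q^p$ for the subgroup generated by the $p$-th powers of elements of $Q$, and $[Q,_j\cG]$ for the commutator with $j$ copies of $\cG$. For normal $Q$ we have, by \cite[Theorem 2.4]{FGJ},
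\begin{equation}\label{hall}
[Q^p,\cG]\leq[Q,\cG]^p\,[Q,_p\cG].
\end{equation}
We also use the fact that $X\leq Y[X,\cG]$ implies $X\leq Y$ for normal subgroups $X,Y$.

A {\em potent filtration} is a descending series $\cG=Q_1\geq Q_2\geq\cdots$ of normal subgroups with trivial intersection such that $[Q_i,\cG]\leq Q_{i+1}$ and $[Q_i,_{p-1}\cG]\leq Q_{i+1}^p$. If $\cG$ has a potent filtration, then the following hold; see \cite{FGJ,GS} and the summary in \cite[Section 2]{GK}.
\begin{itemize}
\item[(P1)] Every element of $\cG^p$ is a $p$-th power.
\item[(P2)] If $\cG$ is also finitely generated and torsion-free, then it is saturable in the sense of Lazard \cite{La}. In particular, for $g,h\in\cG$ the following roots and limits exist in $\cG$:
\[\lim_n\,(g^{p^n}h^{p^n})^{p^{-n}},\qquad \lim_n\,[g^{p^n},h^{p^n}]^{p^{-2n}}.\]
\end{itemize}

\begin{lemma}\label{PF}
Suppose that $\cG$ has a subgroup $Q\geq\gamma_2(\cG)$ with $[Q,_{p-2}\cG]\leq Q^p$. Then $\cG$ has a potent filtration.
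\end{lemma}
\begin{proof}
Put $Q_1=\cG$, $Q_2=Q$ and $Q_{i+1}=[Q_i,\cG]$ for $i\geq2$. It suffices to show that $[Q_i,_{p-2}\cG]\leq Q_i^p$ for all $i\geq2$. If this holds for $i$, then \eqref{hall} gives
\[[Q_{i+1},_{p-2}\cG]\leq[Q_i^p,\cG]\leq Q_{i+1}^p[Q_{i+1},_{p-1}\cG],\]
and the last factor can be removed.
\end{proof}

\subsection{Lifting to a lattice}

Write $A=M/K$ with $M=\Z_p^r$ and $K\subseteq pM$. The ring $\aff(M)$ acts faithfully on $\hat M=M\oplus\Z_p$ by $(L,a)(b,t)=(Lb+ta,0)$. Put
\[\cO=\{(L,a)\in\aff(M):LK\subseteq K\},\qquad I=\{x\in\aff(M):x\hat M\subseteq K\}.\]
Then $I$ is an ideal of $\cO$ and $\cO/I=\aff(A)$. A {\em lift} is a preimage in $\cO$ or in $1+\cO$, and the index of a subset of $\cO$ is that of its image.

Since $K\subseteq pM$ and $\ann(p)=p^{-1}K/K$, a subset of $\cO$ has index at most $c$ exactly when every product of $c$ of its linear parts maps $M$ into $pM$ and $K$ into $pK$. For elements $x_i$ of such a set it follows that
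\begin{equation}\label{word}
x_1\cdots x_n\in p^{\fl{(n-1)/c}}\cO,\qquad x_1\cdots x_nK\subseteq p^{\fl{n/c}}K.
\end{equation}
Now let $A'=M'/K'$ be a second group, let $x'_1,\ldots,x'_i$ come from a set of index at most $c$ for $A'$, and let $\epsilon:\hat M\to K'$ be linear. Then
\begin{equation}\label{error}
x'_1\cdots x'_i\,\epsilon\,x_1\cdots x_j\,\hat M\subseteq p^{\max(0,\fl{(i+j)/c}-1)}K'.
\end{equation}
This follows from \eqref{word}, since $\fl{i/c}+\fl{(j-1)/c}\geq\fl{(i+j)/c}-1$.

\section{The group of flows outside of Lazard's range}\label{construction}

Let $F(T)$ be one of the series $e^T-1$ and $\log(1+T)$. Its coefficient of $T^n$ has valuation at least $-v(n)$, where
\[v(n)=\fl{(n-1)/(p-1)}.\]

\begin{lemma}\label{series}
Let $S\subseteq\cO$ have index at most $c\leq p-2$, and let $x=(L,a)\in S$. Then $F(x)$ converges in $\cO$, and $F(x)=(UL,Ua)$ for an automorphism $U$ of $M$ with $UK=K$. The set $F(S)$ has index at most $c$. On elements of index at most $c$, the maps $\exp$ and $\log$ are mutually inverse, and $\log g^n=n\log g$.
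\end{lemma}
\begin{proof}
The eigenvalues of $x$ have valuation at least $1/c>1/(p-1)$, so the series converge and satisfy the usual identities. Let $U$ be the value of $F(T)/T$ at $L$. It preserves $M$ and $K$ because $\fl{(n-1)/c}\geq v(n)$. Its inverse is the value of the other quotient series at $F(L)$.

A product $F(L_1)\cdots F(L_c)$ is a sum of words of lengths $c+l$ with $l\geq0$, with coefficients of valuation at least $-l/(p-1)$. Such a word maps $M$ into $p^{1+\fl{l/c}}M$ and $K$ into $p^{1+\fl{l/c}}K$. Hence $F(S)$ has index at most $c$, which also shows that the inverse of $U$ preserves $M$ and $K$.
\end{proof}

\begin{lemma}\label{natural}
Let $x\in\aff(A)$ and $x'\in\aff(A')$ have index at most $c\leq p-2$, and let $\theta:A\to A'$ intertwine them. Choose any lifts $\tilde x,\tilde x'$, and let $y,y'$ be the images of $F(\tilde x),F(\tilde x')$ in $\aff(A),\aff(A')$. Then $\theta$ intertwines $py$ with $py'$. If $c\leq\frac{p-1}2$, then $\theta$ intertwines $y$ with $y'$.
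\end{lemma}
\begin{proof}
Lift $\theta$ to a map $M\to M'$, and extend this by the identity of $\Z_p$ to $\hat\theta:\hat M\to\hat M'$. Then $\epsilon=\hat\theta\tilde x-\tilde x'\hat\theta$ maps $\hat M$ into $K'$, and
\[\hat\theta\tilde x^n-(\tilde x')^n\hat\theta=\sum_{i+j=n-1}(\tilde x')^i\epsilon\,\tilde x^j.\]
By \eqref{error} this maps $\hat M$ into $p^sK'$, where $s=\max(0,\fl{(n-1)/c}-1)$. We always have $s\geq v(n)-1$. If $2c\leq p-1$, then $s\geq\max(0,2v(n)-1)\geq v(n)$.
\end{proof}

Take $\theta$ to be the identity. We see that for index at most $\frac{p-1}2$, the maps $\exp$ and $\log$ are well defined on $A$ itself, independently of the lifts and of the presentation $M/K$. For index at most $p-2$ they are well defined modulo $\ann(p)$.

\begin{remark}\label{pullback}
{\em The series can be evaluated without lifts. Let $\rho^{-1}:pA\to A$ be any function with $p\rho^{-1}(b)=b$. If $n\geq v(p-1)$, then the endomorphism induced by $p^{-v}\tilde L^n$ equals
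\[L^{n-cv}(\rho^{-1}L^c)^v\]
modulo $\ann(p)$, and equals it exactly if $2c\leq p-1$. Indeed, $\rho^{-1}L^c$ agrees with $p^{-1}\tilde L^c$ modulo $\ann(p)$, and each further factor $L^c$ kills the error. We may always take $c=\frac{p-1}2$ in the first range and $c=p-2$ in the second. By \eqref{word} the series then terminate at a place depending only on $p$ and the exponent of $A$. In the range considered in \cite{S2} they are the modified series used there.}
\end{remark}

\begin{definition}
Let $P$ be a pre-Lie ring on $A$ in which each $L_a$ has index at most $\frac{p-1}2$, and let $\fL$ be its regular Lie ring. A brace on $A$ with regular group $G$ is the {\em group of flows} of $P$ if $G=\exp\fL$. Explicitly,
\[W(a)\circ b=W(a)+e^{L_a}b,\qquad\text{where}\quad W(a)=\sum_{n\geq1}\frac{L_a^{n-1}a}{n!}.\]
If each $L_a$ has index at most $p-2$, we say that a brace on $A_1$ is {\em obtained by the group of flows construction} from $P$ if its regular group is $\exp\fL$ modulo $\ann(p)$.
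\end{definition}

Thus a brace with $e(A)\leq\frac{p-1}2$ is a group of flows if and only if $\log G$ is a Lie subring of $\aff(A)$. Regularity is automatic: $|\log G|=|A|$, and by Lemma \ref{series} the vector part of $\log g_a$ vanishes only for $a=0$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section $q=p^k$.

\subsection{Supporting lemmas}

\begin{lemma}\label{power}
Let $e(A)\leq p-2$. For each $a\in A$ there is an additive automorphism $V$ of $A$ such that $a^{\circ q}=qVa$ and $N_{a^{\circ q}}=qVN_a$. Moreover, $\ann(q)$ is an ideal.
\end{lemma}
\begin{proof}
Let $\tilde g$ lift $g_a$. Since $\tilde g^q=\exp(q\log\tilde g)$, two applications of Lemma \ref{series} give $V$. If $qa=0$, then $a^{\circ q}=0$, so $qN_a=0$. Hence $\ann(q)*A\subseteq\ann(q)$. The inclusion $A*\ann(q)\subseteq\ann(q)$ is clear.
\end{proof}

\begin{lemma}\label{roots}
Suppose that $e(A)\leq\frac{p-1}2$ or $c(A)\leq p-2$. Then $qA=\{a^{\circ q}:a\in A\}$, and the set $\{N_z:z\in pA\}$ has index $1$, both on $A$ and on $pA$. If $c=c(A)\leq p-2$, then $\gamma_{c+1}(G)\leq G^p$.
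\end{lemma}
\begin{proof}
By Lemma \ref{power}, every $q$-th power lies in $qA$. By the same lemma, the statement about the index follows from the first assertion for $q=p$.

{\em Case 1: $e(A)\leq\frac{p-1}2$.} If $g_a^q=g_b^q$, then $q\log g_a=q\log g_b$, so $\log g_a$ and $\log g_b$ induce the same element of $\aff(A_k)$. By Lemma \ref{natural}, $g_a$ and $g_b$ induce the same element too, and so $a-b\in\ann(q)$. Therefore there are at least $|A_k|=|qA|$ distinct $q$-th powers.

{\em Case 2: $c=c(A)\leq p-2$.} We first show, by an argument like that in \cite[Section 3]{S1}, that the $p$-th powers generate $(pA,\circ)$. Let $a\in A^j$. Then $N_a^{p-1}a$ is a sum of words of length $j+p-2$ in the maps $N_b$, applied to elements of $A$. Applying the hypothesis to the last $c$ letters gives $N_a^{p-1}a\in pA^{j+1}$. Hence
\[a^{\circ p}=\sum_{i=1}^p\binom pi N_a^{i-1}a\in pa+pA^{j+1}.\]
It follows that $pa=a^{\circ p}\circ z$, where $z=\lambda_{a^{\circ p}}^{-1}(pa-a^{\circ p})\in pA^{j+1}$. Downward induction on $j$ gives $G^p=\{g_z:z\in pA\}$.

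If $g\in\gamma_{c+1}(G)$, then $g-1$ is a sum of products of at least $c+1$ elements of $G-1$, so its vector part lies in $pA$. Thus $\gamma_{c+1}(G)\leq G^p$. Lemma \ref{PF} with $Q=G$, together with (P1), now gives the first assertion for $q=p$. In particular the brace $pA$ has joint index $1$, and Case 1 applied to $pA$ gives the assertion for all $q$.
\end{proof}

\subsection{The formula}

Let $A$ satisfy either hypothesis of Theorem \ref{main}, and let $[b]$ denote the class of $b$ in $A_{2k}$. For $z\in qA$, the restriction of $g_z$ to $qA$ has index $1$, so we may put
\[(\Lambda_z,\omega_z)=\log(g_z|_{qA})\in\aff(qA).\]
This involves only the brace $qA$. Define $\xi_z=(L_z',[u_z])\in\aff(A_{2k})$ by
\[L_z'[b]=[q^{-2}\Lambda_z(qb)],\qquad [u_z]=[q^{-1}\omega_z],\]
where $q^{-1}$ and $q^{-2}$ denote arbitrary preimages. We show below that this makes sense. The formula of Theorem \ref{main} is
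\begin{equation}\label{formula}
\Big(\sum_{n\geq1}\frac{(L_z')^{n-1}[u_z]}{n!}\Big)*[b]=\sum_{n\geq1}\frac{(L_z')^n[b]}{n!}\qquad(z\in qA,\ b\in A).
\end{equation}
It is read in $A_{2k}$ in case (1) and in $A_{2k+1}$ in case (2). The series are evaluated as in Remark \ref{pullback}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{roots}, $z=a^{\circ q}$ for some $a$. Let $\tilde g$ lift $g_a$, and let $(L,u)$ be the image of $\log\tilde g$ in $\aff(A)$. It has index at most $e(A)$. Since $\tilde g^q$ lifts $g_z$, we have $\log g_z=(qL,qu)$. Lemma \ref{natural}, applied to the inclusion $qA\to A$, gives
\[\Lambda_z(qb)=q^2Lb,\qquad\omega_z=qu.\]
So $\xi_z$ is well defined, and it is the element induced by $(L,u)$ on $A_{2k}$.

Now apply Lemma \ref{natural} to the projection $A\to A_{2k}$ and the series $e^T-1$, using $\log\tilde g$ as the lift of $(L,u)$. In case (1) we find that $\exp\xi_z$ is the element induced by $g_a$ on $A_{2k}$. In case (2) the two agree on $A_{2k+1}$.

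This proves \eqref{formula}, and shows that its left factor is the class of $a$. As $z$ runs through $qA$, every $a$ occurs. So \eqref{formula} gives all products in the factor brace.
\end{proof}

\begin{remark}
{\em In case (1) the parameter $z$ can be eliminated, as in \cite{S2}. The map $\Omega$ which sends $[a]$ to the vector part of $\log g_{[a]}$ takes every value $[u_z]$. These values exhaust $A_{2k}$, because $z\mapsto\omega_z$ is a permutation of $qA$ by Lemmas \ref{series} and \ref{roots} and Proposition \ref{toLie}(b) below, applied if $p=3$ to the brace $A$ and read on $A_1\cong pA$, and by Proposition \ref{toLie}(a) applied to $qA$ if $p\geq5$. So $\Omega$ is a permutation of $A_{2k}$, and $\xi_z$ depends only on $[u_z]$. The left factor of \eqref{formula} is $\Omega^{-1}[u_z]$, and $\Omega$ is the $(|A|!-1)$-fold iterate of $\Omega^{-1}$. This remark is not used in any proof.}
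\end{remark}

\section{Proof of Theorem \ref{flows}(1)--(3)}\label{proofflows}

\subsection{From pre-Lie rings to braces}

\begin{proposition}\label{toGroup}
Let $\fL\subseteq\aff(A)$ be a regular Lie subring of index at most $c$, where $3c\leq p-1$. Then $\exp\fL$ is a regular subgroup of index at most $c$.
\end{proposition}
\begin{proof}
Let $\Gamma\supseteq I$ be the preimage of $\fL$ in $\cO$. A bracket of $c+1$ elements of $\fL$ has vector part in $pA$, so by regularity it lies in $p\fL$. Hence $\gamma_{c+1}(\Gamma)\subseteq p\Gamma+I$, and for $n>c$ we get
\[\gamma_n(\Gamma)\subseteq p\gamma_{n-c}(\Gamma)+[I,_{n-c-1}\Gamma].\]
By \eqref{error} and induction on $n$,
\[\gamma_n(\Gamma)\subseteq p^{\max(0,\fl{(n-1)/c}-2)}\Gamma\subseteq p^{v(n)}\Gamma.\]
The last inclusion holds because $\fl{(n-1)/c}\geq3v(n)$.

The component of degree $n$ of the Baker--Campbell--Hausdorff series is $p^{-v(n)}$ times a Lie polynomial with $p$-integral coefficients \cite[Ch.~II, \S8]{Bo}. So for $x,y\in\Gamma$ every component lies in $\Gamma$. By \eqref{word} the series converges, and it may be substituted into $\exp$ to give $e^xe^y$. Therefore $\exp\Gamma$ is a group, and so is its image $\exp\fL$.

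This image has $|A|$ elements. By Lemma \ref{series} its index is at most $c$, and only its identity has vector part $0$.
\end{proof}

\subsection{From braces to pre-Lie rings}

\begin{proposition}\label{toLie}
Let $H\leq1+\aff(A)$ be a group of index at most $c$ with $\gamma_{c+1}(H)\leq H^p$.
\begin{enumerate}
\item[(a)] If $3c\leq p-1$, then $\log H$ is a Lie subring of $\aff(A)$.
\item[(b)] If $2c\leq p-1$, then the image of $\log H$ in $\aff(A_1)$ is a Lie subring.
\end{enumerate}
\end{proposition}
\begin{proof}
{\em Part 1.} Let $S$ be the set of linear parts of all lifts of elements of $H$. For $0\leq j\leq c$ put
\[M_j=S^jM+pM,\qquad K_j=S^jK+pK.\]
Extend these chains to all $j\in\Z$ by $M_{j+c}=pM_j$ and $K_{j+c}=pK_j$. Let
\[\cR=\{(L,a)\in\aff(M): LM_j\subseteq M_{j+1}\text{ and }LK_j\subseteq K_{j+1}\text{ for all }j\}.\]
This is a subring of $\cO$ of index at most $c$. It contains $I$, and $\cR^{c+1}\subseteq p\cR$. So $1+\cR$ is a pro-$p$ group containing all lifts of elements of $H$. It is torsion-free by Lemma \ref{series}.

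In case (a), put $I'=I$ and $d=2c$. In case (b), put $d=c$ and
\[I'=\{(L,a)\in\cR: a\in K_{-c}\text{ and }LM_j\subseteq K_{j+1-c}\text{ for all }j\}.\]
In both cases $I'$ is an ideal of $\cR$ containing $I$, and $c+d\leq p-1$. In case (b) we have $pI'\subseteq I$, so $I'$ has zero image in $\aff(A_1)$.

We claim that
\begin{equation}\label{ideal}
\sum_{i+j=d}\cR^iI'\cR^j\subseteq pI'.
\end{equation}
In case (a) this is \eqref{error}. In case (b), consider a product of $c+1$ elements of $\cR$, one of which lies in $I'$. Its linear part maps $M_j$ into $M_{j+c+1}\cap K_{j+1}$ and $K_j$ into $K_{j+c+1}$. Its vector part lies in $M_c\cap K_0$. So the product lies in $pI'$.

{\em Part 2.} Let $\cK=1+I'$, a normal subgroup of $1+\cR$. The identity
\[[1+u,1+x]=1+(1+u)^{-1}(1+x)^{-1}(ux-xu)\]
and \eqref{ideal} show that $[\cK,_d\,1+\cR]\leq1+pI'$.

For $u\in I'$, \eqref{ideal} also gives $u^n\in p^{\fl{(n-1)/d}}I'$. Since $d\leq p-2$, the binomial series for $(1+pu)^{1/p}$ converges in $\cK$. Hence
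\[[\cK,_d\,1+\cR]\leq\cK^p.\]

Let $\cG$ be generated by $\cK$ and the lifts of elements of $H$. It is a closed subgroup of $\mathrm{GL}_{r+1}(\Z_p)$, so it is finitely generated. As $\cG/\cK$ is a quotient of $H$, we have $\gamma_{c+1}(\cG)\leq\cG^p\cK$.

Put $Q=\gamma_2(\cG)\cK$. From $c+d\leq p-1$ and \eqref{hall} we obtain
\[\gamma_p(\cG)\leq[\cG^p\cK,_d\cG]\leq[\cG^p,\cG]\,\cK^p\leq Q^p\gamma_{p+1}(\cG).\]
Thus $\gamma_p(\cG)\leq Q^p$, and therefore
\[[Q,_{p-2}\cG]=\gamma_p(\cG)\,[\cK,_{p-2}\cG]\leq Q^p.\]

{\em Part 3.} By Lemma \ref{PF}, the two limits in (P2) exist in $\cG$. Their logarithms are $\log g+\log h$ and $[\log g,\log h]$. So $\log\cG$ is a Lie subring of $\cO$. By Lemma \ref{natural}, its image is $\log H$ in case (a). In case (b), its image in $\aff(A_1)$ is the image of $\log H$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{flows}(1)--(3)]
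(1) Put $c=\fl{(p-1)/3}$. By Proposition \ref{toGroup}, $\exp$ sends regular Lie subrings of index at most $c$ to regular subgroups of index at most $c$. By Lemmas \ref{series} and \ref{roots} and Proposition \ref{toLie}(a), $\log$ goes in the opposite direction. The two maps are mutually inverse. The statement about homomorphisms follows from Lemma \ref{natural}.

(2) By Lemma \ref{roots}, Proposition \ref{toLie}(b) applies to $G$. By Lemma \ref{natural}, the image of $\log G$ in $\aff(A_1)$ is the logarithm of the regular group of the brace $A_1$. The resulting pre-Lie ring has finite joint index, so it is left nilpotent.

(3) Let $H=\{g_z:z\in pA\}$. By Lemma \ref{roots}, $H$ has index $1$ on $A$. The same lemma, applied to the brace $pA$, gives $\gamma_2(H)\leq H^p$. Since $p\geq5$, Proposition \ref{toLie}(a) shows that $\log H$ is a Lie subring of $\aff(A)$. By Lemma \ref{series} and counting, its vector parts run through $pA$ exactly once.

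Let $X\subseteq\aff(A)$ consist of the images of $\log\tilde g$, for all lifts $\tilde g$ of all elements of $G$. Then $pX=\log H$ by Lemma \ref{roots}. Let $\fL$ be the image of $X$ in $\aff(A_2)$.

Two elements of $\aff(A)$ have the same image in $\aff(A_2)$ exactly when their multiples by $p^2$ are equal. Since $p^2X=p\log H$, the set $\fL$ is a regular additive subgroup. For $x,y\in X$, the element $p^2[x,y]=[px,py]$ belongs to $\log H$ and has vector part in $p^2A$. So it belongs to $p\log H=p^2X$. Hence $\fL$ is a Lie subring.

Each element of $\fL$ has index at most $e(A)$, so the corresponding pre-Lie ring is left nilpotent, by Engel's theorem on $A_2/pA_2$. Finally $\fL=\{\xi_z:z\in pA\}$ for $k=1$, and both assertions follow from the proof of Theorem \ref{main}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Proof of Theorem \ref{sharp}}

For (1), take $A=\Z/p^{2k+1}$ with the products $a*b=0$ and $a*b=pab$. Both vanish on $p^kA$. Only the first vanishes on $A/\ann(p^{2k-1})=\Z/p^2$.

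For (3), let $\zeta$ be a primitive $p$-th root of unity and let $A=\Z[\zeta]/p^{m+1}$. Let $\ell:A\to\F_p$ be the reduction modulo $\zeta-1$. Then $a\circ b=a+\zeta^{\ell(a)}b$ defines a brace of rank $p-1$ with $pA*A=0$. So it is a $k$-twin of the trivial brace. The subgroup $\ann(p^m)=pA$ is an ideal, and in the factor brace $1*1=\zeta-1\neq0$.

For (2), put $r=\frac{p+1}2\leq p-2$ and $m=2k+1$. For $i\in\{1,2\}$ and $\varepsilon\in\{0,p\}$, let $R$ be the commutative ring with $\Z_p$-basis $T,T^2,\ldots,T^r$ in which
\[T^{r+1}=\varepsilon T^i.\]
We use the basis to identify the additive groups for the two values of $\varepsilon$.

We have $R^n\subseteq p^{\fl{(n-1)/r}}R$, so $\log(1+a)\in R$ for $a\in R$. Let $\chi_j(a)$ be the coefficient of $T^j$ in $\log(1+a)$. Then $\chi_j(a+b+ab)=\chi_j(a)+\chi_j(b)$, and $\chi_j(a)$ modulo $p^m$ depends only on $a+p^mR$. When $\varepsilon$ changes from $0$ to $p$, the following happens.
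\begin{itemize}
\item[(i)] Products change by elements of $pR^i$. Consequently $\chi_j(p^ka)$ does not change modulo $p^m$.
\item[(ii)] Modulo $p$, the element $\log(1+a)$ changes by $a_1T^{r-2+i}$, where $a_1$ is the coefficient of $T$ in $a$.
\end{itemize}
To see (ii), note that the terms $a^n/n$ with $p\nmid n$ do not change modulo $p$, and that those with $n\geq2p$ lie in $pR$. The remaining term satisfies $a^p/p\equiv a_1T^p/p\pmod{pR}$, and $T^p=T^{2r-1}=\varepsilon T^{r-2+i}$.

{\em Twins of rank $r$.} Take $i=2$ and $A=R/(p^mR^2+p^{2m}R)$, and define
\[a*b=ab+p^m\chi_r(a)b.\]
Then $\lambda_a=(1+a)(1+p^m\chi_r(a))$ and $a\circ b\equiv a+b+ab\pmod{p^mR}$. Since $p^mR$ annihilates $A$, we get $\lambda_{a\circ b}=\lambda_a\lambda_b$, so this is a brace.

By (i), the two values of $\varepsilon$ give $k$-twins. By (ii), the two values of $T*T$ differ by a unit multiple of $p^mT$. This element has additive order $p^{2k+1}$, so the factor braces by $\ann(p^{2k})$ are different.

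{\em Twins with non-isomorphic factor braces.} Take $i=1$ and $A=R/p^mR\oplus(\Z/p^{2m})^2$, and define
\[(a,x_1,x_2)*(b,z_1,z_2)=\big(ab,\ p^m\chi_r(a)z_1,\ p^m\chi_{r-1}(a)z_2\big).\]
This is a semidirect product of braces, and $c(A)\leq r$. By (i), the two values of $\varepsilon$ give $k$-twins.

The factor brace by $\ann(p^{2k})$ has additive group $R/pR\oplus Z$, where $Z=(\Z/p^{m+1})^2$. Its socle $\{x:\lambda_x=1\}$ is $Z$. The quotient by the socle is the ring $B=T\F_p[T]/(T^{r+1})$, for both values of $\varepsilon$.

Consider the set of $a\in B$ with $|a*Z|<p^2$. Write $y=\sum y_jT^j$ for the truncated logarithm of $1+a$ in $B$. By (ii), this set is described by
\[\{y_r=0\}\cup\{y_{r-1}=0\}\ \ (\varepsilon=0),\qquad\{y_r=0\}\cup\{y_{r-1}+y_1=0\}\ \ (\varepsilon=p).\]
An isomorphism of the factor braces would induce a ring automorphism $\alpha$ of $B$ which maps the first pair of hyperplanes onto the second. As $\alpha$ preserves the line $\F_pT^r$, it must preserve $\{y_r=0\}$.

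Suppose that $\alpha(T)=\beta T+\beta'T^j+\cdots$ with $\beta'\neq0$ and $2\leq j\leq r$. Then the coefficient of $T^r$ in $\alpha(T^{r-j+1})$ is $(r-j+1)\beta^{r-j}\beta'\neq0$, which is impossible. So $\alpha(T)=\beta T$, and $\alpha$ preserves $\{y_{r-1}=0\}$. Since $r\geq3$, this is a contradiction.\qed

\subsection{Proof of Theorem \ref{flows}(4)}

Put $c=\lceil p/3\rceil$, so that $p+1\leq3c\leq p+2$ and $c\leq\frac{p-1}2$.

{\em Part 1. The brace.} Let $Y=\Z_p^c$, with basis $b_1,\ldots,b_c$. Let $J$ be the shift $b_i\mapsto b_{i+1}$, $b_c\mapsto0$. Put $D=p+J$ and $\sigma=\exp D$.

On the lattice $\cH$ of bilinear maps $Y\times Y\to Y$, define commuting operators by
\[(s\mu)(y,z)=D\mu(y,z),\qquad(t\mu)(y,z)=\mu(Dy,z),\qquad(t'\mu)(y,z)=\mu(y,Dz).\]
Let $w(y,z)=y_cz_cb_1$. Then $\cH/p\cH$ is the free module on $w$ over the graded ring $\F_p[s,t,t']/(s^c,t^c,t'^c)$.

The operator $u=s-t-t'$ has the single eigenvalue $-p$, so $e^u-1$ is invertible over $\mathbb Q_p$. For large $m$, put
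\[\mu=p^m(e^u-1)^{-1}w\in\cH,\qquad\mu_y=\mu(y,\,\cdot\,).\]
Below, $O(p^{jm})$ denotes a quantity divisible by $p^{jm-C}$, with $C$ independent of $m$ and $y$.

Since $\mu=O(p^m)$, it defines a ring structure on $Y/p^mY$ in which all triple products vanish. We have $(e^u\mu)(y,z)=\sigma\mu(\sigma^{-1}y,\sigma^{-1}z)$ and $e^u\mu\equiv\mu\pmod{p^m}$. So $\sigma$ is an automorphism of this ring, of order dividing $p^m$. Hence
\[(y,i)\circ(z,j)=\big(y+(1+\mu_y)\sigma^iz,\ i+j\big)\]
defines a brace on $A=Y/p^mY\oplus\Z/p^m$. It has rank $c+1$. Since $\mu\equiv0$ and $\sigma\equiv\exp J$ modulo $p$, it has joint index $c$.

{\em Part 2. A necessary condition.} Suppose that $\log G$ is an additive group, and put $f(T)=T/(e^T-1)$. All linear parts vanish on the summand $\Z/p^m$, so we record them on $Y$ only. We have
\[\log g_{(0,1)}=(D,(0,1)),\qquad\log g_{(y,1)}=(D',(y',1)).\]
By the formula for the derivative of the exponential map,
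\[D'=\log((1+\mu_y)\sigma)=D+f(\operatorname{ad}D)\mu_y+O(p^{2m}),\]
and $y'=f(D')y=f(D)y+O(p^m)$.

The elements of $\log G$ whose vector part has last coordinate $0$ are the $\log g_{(z,0)}$. For large $m$ each of them has the form $(\mu_{z'},(z',0))$ modulo $p^m$, because $z'=z+O(p^m)$. Therefore $D'-D\equiv\mu_{y'}\pmod{p^m}$ for every $y$.

Now $\operatorname{ad}D$ acts on $\mu_y$ as $s-t'=t+u$ acts on $\mu$. So for large $m$ we obtain $(f(t+u)-f(t))\mu\in p^m\cH$. In other words,
\begin{equation}\label{Psi}
\Psi w\in\cH,\qquad\text{where}\quad\Psi=f(u)\,\frac{f(t+u)-f(t)}u.
\end{equation}

{\em Part 3. The condition fails.} We invert the series $\sum T^n/(n+1)!$. This shows that the coefficient of $T^n$ in $f$ has valuation at least $-n/(p-1)$, with equality for $n=p-1$. So the coefficients of $\Psi$ in degree $n$ have valuation at least $-\nu$, where $\nu=\fl{(n+1)/(p-1)}$.

Since $D^c\equiv0\pmod p$, a monomial of degree $n$ in $s,t,t'$ maps $\cH$ into $p^j\cH$ for some integer
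\[j\geq\frac{n-3c+3}c\geq\frac{n-p+1}c.\]
If $\nu\geq2$, then $n-p+1\geq(\nu-1)(p-1)-1>(\nu-1)c$, so $j\geq\nu$. Thus the terms with $\nu\geq2$ preserve $\cH$, and so do the terms of degree less than $p-2$.

It follows that $p\Psi w\in\cH$. Modulo $p$, its homogeneous component of degree $p-2$ is a unit multiple of
\[\frac{(t+u)^{p-1}-t^{p-1}}u\,w=\sum_{l=0}^{p-2}(s-t')^l\,t^{p-2-l}\,w.\]
As $p-2\leq3(c-1)$, we can write $p-2=i+i'+i''$ with $0\leq i,i',i''\leq c-1$. The coefficient of $s^it'^{i'}t^{i''}w$ in the sum is $\pm\binom{i+i'}i$, which is not divisible by $p$. So $\Psi w\notin\cH$, contrary to \eqref{Psi}. Hence $A$ is not a group of flows.\qed

\subsection{Questions}

The bound on $e(A)$ in Theorem \ref{main}(1) is exact, as are the bounds on $c(A)$ in Theorems \ref{main}(2) and \ref{flows}(1). We have not settled the following.

\begin{question}
Can $c(A)$ be replaced by $e(A)$ in Theorem \ref{main}(2) and in Theorem \ref{flows}(1) and (2)? Can the exponents in Theorem \ref{flows}(3) be lowered?
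\end{question}

\begin{question}
Let $p\geq5$. Is every brace of $p$-power cardinality and rank $\lceil p/3\rceil$ a group of flows? By Theorem \ref{flows}, the answer is yes for smaller ranks and no for rank $\lceil p/3\rceil+1$.
\end{question}

\end{document}
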